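\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dk}{d_{\mathrm{K}}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{\bf\large THE COMPLEXITY OF STOCHASTIC KNAPSACK\\ WITH BOUNDED ITEM SIZES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the choice of a most profitable set of items with independent random
sizes in $\{0,\dots,k\}$, subject to a bound on the probability of overflow that
may be exceeded by $\eps$. For every fixed $k\ge2$ we show that the best possible
dependence of the running time on $\eps$ is $(1/\eps)^{\Theta(\log(1/\eps))}$,
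assuming the Exponential Time Hypothesis. In particular, there is then no fully
polynomial approximation scheme. The lower bound encodes a formula with $N$
clauses as the problem of matching $O(\sqrt N)$ moments to $O(\sqrt N)$ digits.
An application to jury selection is also given.
\end{abstract}

\section{Introduction}

The law of a sum of independent bounded integer random variables can be described
accurately by far fewer numbers than there are summands. This is the basis of
many algorithms in stochastic optimization, which search through short
descriptions of the sum instead of through all sets of summands. For accuracy
$\eps$ such a description typically consists of about $\log(1/\eps)$ moments,
each given to about $\log(1/\eps)$ digits. The search therefore takes slightly
more than polynomial time, and one would like to know whether this is a defect of
the method or a property of the problem.

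We answer this question for the stochastic (or chance-constrained) knapsack
problem, introduced by Kleinberg, Rabani and Tardos (2000) as a model for
allocating bandwidth. To describe what is known we first fix some notation. There
are $n$ items with profits $v_i\ge0$ and independent nonnegative sizes $X_i$. For
a set $S$ of items let $v(S)=\sum_{i\in S}v_i$ and $W_S=\sum_{i\in S}X_i$. Given
a capacity $c$ and a level $\alpha$, put
\[
 \opt=\max\{v(S):\IP(W_S>c)\le\alpha\}.
\]
We call $S$ an \emph{$\eps$-solution} if
\begin{equation}\label{strong}
 v(S)\ge\opt,\qquad \IP(W_S>c)\le\alpha+\eps,
\end{equation}
and a \emph{weak $\eps$-solution} if
\begin{equation}\label{weak}
 v(S)\ge(1-\eps)\opt,\qquad \IP\bigl(W_S>(1+\eps)c\bigr)\le\alpha+\eps .
\end{equation}
All data are rational, $L$ is the length of the input, $0<\eps\le1/2$, and $\log$
is the binary logarithm. An approximation scheme is fully polynomial if it runs
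in time $(L/\eps)^{O(1)}$. We write $\dtv$ and $\dk$ for the total variation and
Kolmogorov distances.

Goel and Indyk (1999) gave approximation schemes for special families of sizes.
For general sizes, Bhalgat, Goel and Khanna (2011) and Li and Yuan (2013) relaxed
both the capacity and the level, and obtained polynomial time for each fixed
$\eps$. The work closest to ours is that of De (2018). For Bernoulli sizes he
found an $\eps$-solution in time
\begin{equation}\label{de}
 L^{O(1)}(1/\eps)^{O(\log^2(1/\eps))},
\end{equation}
and he extended this nearly fully polynomial scheme to sizes with a common support
of bounded cardinality. This left open whether bounded supports admit a fully
polynomial scheme. Note that for bounded integer sizes $\IP(W_S>c)$ is easy to
compute, so any difficulty lies in the choice of $S$.

Diakonikolas, Kane and Stewart (2016), improving on Daskalakis and Papadimitriou
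(2015), determined how many descriptions of a sum are needed. They proved that,
for $\gamma\le1/(k+1)$, the laws of sums of $j$ independent variables with values
in $\{0,\dots,k\}$ can be covered by
\begin{equation}\label{cover}
 j\,(1/\gamma)^{O(k\log(1/\gamma))}
\end{equation}
total variation balls of radius $\gamma$, and that the order of the exponent is
optimal. This limits algorithms that list all possible laws, but it does not
restrict other algorithms.

Here we prove a lower bound of the same order that applies to every algorithm,
already for sizes in $\{0,1,2\}$, and we give an algorithm that attains it. As
far as we know, no superpolynomial lower bound was available for bounded sizes.
The upper bound also improves \eqref{de}. The lower bound does not cover
Bernoulli sizes, for which the existence of a fully polynomial scheme remains
open.

The lower bound rests on the problem of finding a subset of given numbers with
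prescribed power sums. Gandikota, Ghazi and Grigorescu (2018) proved NP-hardness
of an exact version of this problem. We need hardness when the power sums are
given to very few digits, and we obtain it by a different construction, based on
congruences modulo many primes. The idea of routing a formula through a fixed
graph is taken from Marx (2010), and routing through intermediate vertices goes
back to Valiant (1982).

Section 2 states the two bounds and Section 3 contains their proofs. In Section 4
we apply the same arguments to the selection of a jury.

\section{Main results}

The Exponential Time Hypothesis (ETH) of Impagliazzo and Paturi (2001) asserts
that, for some $\gamma>0$, satisfiability of 3-CNF formulas with $N$ variables
cannot be decided in time $O(2^{\gamma N})$. Under this hypothesis we have the
following lower bound.

\begin{theorem}\label{lower}
Assume ETH. There is an absolute constant $c_0>0$ such that no algorithm finds a
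weak $\eps$-solution in time
\begin{equation}\label{time}
 L^{O(1)}(1/\eps)^{c_0\log(1/\eps)}
\end{equation}
for all instances whose sizes take values in $\{0,1,2\}$ and are symmetric
about~$1$. The same holds with the level fixed at any rational
$\alpha\in(0,1/2]$, if we allow one further item whose size is either $0$ or a
given integer.
\end{theorem}

The matching upper bound holds for the stronger requirement \eqref{strong}.

\begin{theorem}\label{upper}
Fix $k\ge1$. If all sizes take values in $\{0,\dots,k\}$, an $\eps$-solution can
be found deterministically in time
$L^{O(1)}(1/\eps)^{O(\log(1/\eps))}$, where the constants depend only on $k$.
\end{theorem}

Since every $\eps$-solution is also a weak one, the theorems combine as follows.

\begin{corollary}
Assume ETH and fix $k\ge2$. For sizes in $\{0,\dots,k\}$, and for either of
\eqref{strong} and \eqref{weak}, the optimal running time is
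$L^{O(1)}(1/\eps)^{\Theta(\log(1/\eps))}$. In particular, there is no fully
polynomial approximation scheme.
\end{corollary}

An assumption stronger than $\mathrm P\ne\mathrm{NP}$ is to be expected here. If
the problem were NP-hard for $\eps=L^{-O(1)}$, Theorem~\ref{upper} would put all
of NP in quasi-polynomial time.

\section{Proof of the main results}

By the sparsification lemma of Impagliazzo, Paturi and Zane (2001) and the linear
reduction of Tovey (1984), ETH remains true for formulas with at most $N$
variables and at most $N$ clauses, where each clause has at most three literals
and each variable occurs at most three times. Fix such a formula, with $N$
sufficiently large. We must encode it with $\log(1/\eps)=O(\sqrt N)$.

We first spread the formula over a graph with $O(\sqrt N)$ vertices whose edges
have prime length. A polynomial of low degree takes congruent values at the two
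ends of such an edge, and this lets one power sum test many edges at once, one for
each prime. We then choose sizes for which the overflow probability is a convex
function of the power sums, and profits that cancel its linear part. What remains
measures how badly the power sums are matched.

For an integer $q$, let $R=10q$ and let $\cP$ be the set of primes in $(6q,7q]$.
Let $\Gamma_q$ be the graph on $\{1,\dots,R\}$ with edges
\[
 e(a,\rho)=\{a,a+\rho\},\qquad 1\le a\le3q,\quad \rho\in\cP .
\]
A vertex lies on at most one edge for each prime. A \emph{labelling} at a vertex
assigns an integer in $[0,q)$ to each edge at that vertex.

\begin{lemma}\label{graph}
In time $2^{O(\sqrt N)}$ one can find $q=\Theta(\sqrt N)$ and a set $\Lambda_b$
of labellings at each vertex $b$ of $\Gamma_q$ with the following property. The
formula is satisfiable if and only if there are $\lambda_b\in\Lambda_b$,
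$1\le b\le R$, that agree at the two ends of every edge.
\end{lemma}

\begin{proof}
We use the three primes theorem of Vinogradov (1937); see Green and Tao (2010,
Theorem 1.8, for a single equation) for a version allowing signs and intervals.
It gives absolute constants $c_1,C_1>0$ such that, for large $q$, the number of
solutions of $\rho_1-\rho_2+\rho_3=m$ in $\cP$ is at most $C_1q^2/\log^3q$ for
every $m$, and at least $c_1q^2/\log^3q$ for every odd $m\in[11q/2,15q/2]$.
Hence, for even $h$ with $|h|\le q/2$, the equation
\begin{equation}\label{four}
 \rho_1-\rho_2+\rho_3-\rho_4=h
\end{equation}
has at least $c_1|\cP|q^2/\log^3q$ solutions in $\cP$, and a given prime occurs
in at most $4C_1q^2/\log^3q$ of them. So some solution avoids any prescribed set
of fewer than $c_1|\cP|/(4C_1)$ primes.

Let $s=\lceil\sqrt N\rceil$ and $q=C_2s$, where $C_2\ge32$ is a large integer
constant. For each even $h$ with $|h|<16s$ in turn, choose a solution of
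\eqref{four} that avoids the primes already used more than $\log q-4$ times.
There are at most $64s/(\log q-4)$ such primes, while $|\cP|\sim q/\ln q$, so
this is possible if $C_2$ is large enough. In the end each prime has been used at
most $\log q$ times, counting multiplicity.

Call the vertices $q+2j$, $1\le j\le8s$, \emph{terminals}. From a terminal $a$ to
a terminal $a+h$ we take the walk
\[
 a,\quad a+\rho_1,\quad a+\rho_1-\rho_2,\quad a+\rho_1-\rho_2+\rho_3,\quad a+h
\]
given by the solution chosen for $h$. Its third vertex lies in $[1,3q]$, so it is
a walk in $\Gamma_q$. If its $j$th step uses $e(a',\rho)$, then $\rho_j=\rho$,
and $a$ is determined by $a'$, $h$ and $j$. Thus all these walks together
traverse each edge at most $\log q$ times.

Place the variables at $s$ terminals and the clauses at $s$ other terminals, at
most $s$ at each. Every occurrence of a variable in a clause has a source (the
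terminal of the variable) and a destination (that of the clause). It shares its
source or destination with fewer than $6s$ other occurrences. We can therefore
greedily assign to each occurrence one of the remaining $6s$ terminals, so that
occurrences with a common source or destination receive different ones. Route the
occurrence from its source to the assigned terminal and then to its destination,
along the walks above. No walk is used twice.

Attach one bit to each step of each route. An edge carries at most $\log q$ bits,
which we read as an integer in $[0,q)$. Let $\Lambda_b$ consist of the
assignments to the bits on the edges at $b$ such that
\begin{itemize}
\item[(i)] consecutive steps of a route that meet at $b$ carry the same bit;
\item[(ii)] for each variable placed at $b$, the first bits of its routes agree;
\item[(iii)] each clause placed at $b$ is satisfied by the last bits of its routes.
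\end{itemize}
Labellings that agree on all edges transmit one truth value from each variable to
all its clauses, and these values satisfy the formula. Conversely, a satisfying
assignment gives such labellings. Finally, the number of labellings at a vertex
is at most $q^{|\cP|}\le\prod_{\rho\in\cP}\rho\le4^{7q}$.
\end{proof}

We now turn labellings into real numbers. Put
\[
 A=2^{100q},\qquad \delta=A^{-61}.
\]
An \emph{item} is a triple $i=(b,\lambda,z)$, where $b=b_i$ is a vertex,
$\lambda\in\Lambda_b$, and $z$ is an integer with $|z|\le A$. There are
$n\le A^2$ items. Let $\chi_b=1$ for $b\le3q$ and $\chi_b=-1$ otherwise, write
$\rho_e$ for the length of the edge $e$, and define
\begin{align*}
 \tau_b^*&=\frac{2^b}{4^R},
 &\tau_i&=\tau_b^*+\chi_b\sum_{e\ni b}\frac{\lambda(e)}{\rho_e}+z,\\
 x_b^*&=\frac{b+\delta\tau_b^*}{R},
 &x_i&=\frac{b+\delta\tau_i}{R}.
\end{align*}
Both $|\tau_i|$ and $|\tau_i-\tau_b^*|$ are at most $2A$, and all $x_i$ and
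$x_b^*$ lie in $(0,3/2]$. The power sums to be matched are those of the $x_b^*$,
so we let
\[
 \Delta_j(S)=\sum_{i\in S}x_i^j-\sum_{b=1}^R(x_b^*)^j .
\]
Call $S$ \emph{consistent} if it has exactly one item at each vertex and the
labellings of these items agree on every edge.

\begin{lemma}\label{moments}
If the formula is satisfiable, there is a consistent set $S^*$ with
\begin{equation}\label{yes}
 |\Delta_j(S^*)|\le A^3\delta^2\quad(1\le j\le6q),\qquad
 |\Delta_j(S^*)|\le j2^jA\delta\quad(j\ge1).
\end{equation}
If $|S|=R$ and $S$ is not consistent, then
\begin{equation}\label{no}
 |\Delta_j(S)|\ge A^{-2}\delta\quad\text{for some }1\le j\le3q .
\end{equation}
\end{lemma}

\begin{proof}
For $|S|=R$ and a polynomial $f$, let
\[
 Z(f)=\sum_{i\in S}f(b_i)-\sum_{b=1}^Rf(b),\qquad
 T(f)=\sum_{i\in S}\tau_if(b_i)-\sum_{b=1}^R\tau_b^*f(b).
\]
Denote their values at $f(b)=(b/R)^j$ by $Z_j$ and $T_j$, and note that
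$|T_j|\le4RA$. For $|\beta|,|h|\le1$ we have
$|(\beta+h)^j-\beta^j-j\beta^{j-1}h|\le2^jh^2$. Applying this to each of the $2R$
terms of $\Delta_j(S)$ gives
\begin{equation}\label{taylor}
 \Bigl|\Delta_j(S)-Z_j-\frac{j\delta}{R}T_{j-1}\Bigr|\le A^3\delta^2,
 \qquad 1\le j\le6q .
\end{equation}

For $1\le a\le m\le6q$, let $f_{m,a}$ be the polynomial of degree $m-1$ that is
$1$ at $a$ and $0$ at the other points of $\{1,\dots,m\}$. It is integer valued on
the integers, since it is so at $m$ consecutive ones. The absolute values of the
coefficients of $x\mapsto f_{m,a}(Rx)$ sum to at most
\begin{equation}\label{lagrange}
 \frac{(2R)^{m-1}}{(a-1)!\,(m-a)!}\le\frac{(4R)^{m-1}}{(m-1)!}
 \le e^{4R}\le2^{58q}.
\end{equation}
Moreover, $(m-1)!\,f_{m,a}$ has integer coefficients, and each $\rho\in\cP$
exceeds $m$. So $f_{m,a}(b+\rho)\equiv f_{m,a}(b)\pmod\rho$ for all integers $b$.
If $S$ has one item at each vertex $b$, with labelling $\lambda_b$, it follows
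for every such polynomial $f$ that
\begin{equation}\label{cong}
 T(f)\equiv\sum_{b=1}^{3q}f(b)\sum_{\rho\in\cP}
 \frac{\lambda_b(e(b,\rho))-\lambda_{b+\rho}(e(b,\rho))}{\rho}\pmod 1 .
\end{equation}

Suppose the formula is satisfiable. Take agreeing labellings from
Lemma~\ref{graph}, at first with $z=0$ at every vertex. By \eqref{cong}, the
numbers $z_a=-T(f_{6q,a})$, $1\le a\le6q$, are integers, and by \eqref{lagrange}
we have $|z_a|\le Rq2^{58q}\le A$. Replace $z=0$ by $z=z_a$ at each vertex
$a\le6q$, and call the resulting set $S^*$. For this set $T$ vanishes on every
$f_{6q,a}$, hence on all polynomials of degree less than $6q$, and $Z$ vanishes
identically. The first part of \eqref{yes} now follows from \eqref{taylor}. The
second follows from $|x_i-x_{b_i}^*|\le2A\delta/R$ and the mean value theorem.

Now let $|S|=R$ with $S$ not consistent. Suppose first that $Z_j\ne0$ for some
$j\le3q$. Then some $Z(f_{3q+1,a})$ is a nonzero integer, and \eqref{lagrange}
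gives $|Z_j|\ge A^{-1}$ for some $j\le3q$. Here $j\ge1$, since $Z_0=0$. By
\eqref{taylor}, $|\Delta_j(S)|\ge A^{-1}-4RA\delta-A^3\delta^2$, which implies
\eqref{no}.

Suppose instead that $Z_j=0$ for all $j\le3q$. We claim that $T(f)$ is not an
integer, either for $f=1$ or for some $f=f_{3q,a}$. Let $n_b$ be the number of
items of $S$ at $b$. If the $n_b$ are not all $1$, then
$\sum_bn_b2^b\ne\sum_b2^b$. Otherwise, merging two equal terms would write a
number with $R$ binary ones as a sum of $R-1$ powers of two. The difference of
the two sums is less than $4^R$ in absolute value, and the remaining terms of
$T(1)$ have odd denominators, so $T(1)$ is not an integer. If all $n_b=1$, the
labellings disagree on some edge $e(a,\rho)$. For $f=f_{3q,a}$, the right side of
\eqref{cong} is then a sum of fractions with distinct prime denominators, not all
of which are integers. This proves the claim.

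The denominator of $T(f)$ divides $4^R\prod_{\rho\in\cP}\rho$, which is at most
$2^{34q}$. Hence $|T(f)|\ge2^{-34q}$, and \eqref{lagrange} gives
$|T_{j-1}|\ge2^{-92q}\ge A^{-1}$ for some $1\le j\le3q$. By \eqref{taylor},
$|\Delta_j(S)|\ge\delta/(RA)-A^3\delta^2\ge A^{-2}\delta$.
\end{proof}

Next we attach random variables to the items. Let $\theta\in\{1,2\}$; the second
value is needed only in Section 4. Put $r=2^{-1000}$, so that $r^q=A^{-10}$, and
let $p_i=rx_i$. Take independent $\xi_i\in\{-1,0,1\}$ with
\[
 \IP(\xi_i=1)=p_i,\qquad \IP(\xi_i=-1)=\theta^2p_i,
\]
and write
\[
 \xi_S=\sum_{i\in S}\xi_i,\qquad F(S)=\IP(\xi_S\ge0),\qquad
 y=y(t)=1+\theta^2-2\theta\cos t\in[0,9].
\]

\begin{lemma}\label{integral}
There is a probability measure $\mu$ on $[-\pi,\pi]$, depending only on $\theta$,
such that
\begin{equation}\label{rep}
 F(S)=\int\prod_{i\in S}(1-p_iy)\,d\mu .
\end{equation}
Every coefficient of a polynomial $g(y)$ of degree at most $K$, where $K\ge2$, is
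at most $16^K\|g\|$ in absolute value. Here $\|\cdot\|$ is the norm of
$L^2(\mu)$.
\end{lemma}

\begin{proof}
At the point $w$ of modulus $\theta$ and argument $t$, the generating function of
$\xi_i$ equals $1-p_iy$. If $\theta=1$, symmetry gives
$F(S)=\frac12+\frac12\IP(\xi_S=0)$, and we take for $\mu$ the average of the
uniform law and the unit mass at $t=0$. If $\theta=2$, multiply the generating
function of $\xi_S$ by $\sum_{l\ge0}w^{-l}=w/(w-1)$, average over $t$, and take
real parts. This gives \eqref{rep}, where $\mu$ has density
$(4-2\cos t)/(5-4\cos t)\ge2/3$ with respect to the uniform law. In both cases
$\mu$ dominates half the uniform law.

Write $g\bigl(1+\theta^2-\theta(w+w^{-1})\bigr)=\sum_{|l|\le K}g_lw^l$.
Parseval's identity on $|w|=1$ gives $|g_l|\le\sqrt2\,\|g\|$. Every complex $y$
with $|y|=1$ equals $1+\theta^2-\theta(w+w^{-1})$ for some $w$ with
$|w+w^{-1}|\le3$, and then $1/4\le|w|\le4$. So
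$|g(y)|\le\sqrt2(2K+1)4^K\|g\|\le16^K\|g\|$ on the unit circle, and Cauchy's
estimate finishes the proof.
\end{proof}

The linear part of \eqref{rep} at the target is described by
\[
 Q=\prod_{b=1}^R(1-rx_b^*y),\qquad
 \kappa_i=-\int Q\ln(1-p_iy)\,d\mu,\qquad
 \kappa(S)=\sum_{i\in S}\kappa_i .
\]

\begin{lemma}\label{gap}
Suppose the formula is satisfiable and let $S^*$ be as in Lemma~\ref{moments}.
If $|S|=R$ and
\[
 F(S)+\kappa(S)\le F(S^*)+\kappa(S^*)+A^{-192},
\]
then $S$ is consistent.
\end{lemma}

\begin{proof}
For $|S|=R$ define $u_S$ by $Qe^{u_S}=\prod_{i\in S}(1-p_iy)$, so that
\begin{equation}\label{series}
 u_S=-\sum_{j\ge1}\frac{\Delta_j(S)}{j}(ry)^j .
\end{equation}
By \eqref{rep},
\[
 F(S)+\kappa(S)=\int Q(1-\ln Q)\,d\mu+E(S),\qquad
 E(S)=\int Q\,(e^{u_S}-1-u_S)\,d\mu .
\]
Both $Q$ and $Qe^{u_S}$ lie in $[2^{-R},1]$, so Taylor's theorem gives
\begin{equation}\label{quad}
 A^{-1}\|u_S\|^2\le E(S)\le\|u_S\|^2 .
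\end{equation}
From \eqref{yes} and \eqref{series},
\[
 |u_{S^*}|\le A^3\delta^2+A\delta(18r)^{6q}\le2A^{-119},
\]
and therefore $E(S^*)\le4A^{-238}$.

If $S$ is not consistent, then by \eqref{no} one of the first $3q$ coefficients
of \eqref{series}, as a series in $y$, has absolute value at least
$A^{-2}\delta r^{3q}/(3q)\ge A^{-94}$. Let $g$ be the sum of the first $12q$
terms. Lemma~\ref{integral} gives $\|g\|\ge16^{-12q}A^{-94}\ge2A^{-95}$. Since
$|\Delta_j(S)|\le R2^j$, we also have $|u_S-g|\le R(18r)^{12q}\le A^{-119}$.
Thus $\|u_S\|\ge A^{-95}$, and \eqref{quad} yields
$E(S)\ge A^{-191}>E(S^*)+A^{-192}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Take $\theta=1$ and $\eps=A^{-200}$. Note that $0\le\kappa_i\le36r$. Integrals of
powers of $y$ against $\mu$ are explicit rationals, so by truncating the
logarithmic series we can compute rationals $\tilde\kappa_i\in[0,1/4]$ with
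$|\tilde\kappa_i-\kappa_i|\le\eps/R$. Define
\[
 X_i=1+\xi_i,\qquad v_i=1-\tilde\kappa_i/R,\qquad c=R-1 .
\]
If $|S|=R$, then $\IP(W_S>c)=\IP(W_S\ge R)=F(S)$.

Suppose the formula is satisfiable. We claim that every set $S$ with
\begin{equation}\label{near}
 v(S)\ge v(S^*)-A^{-195},\qquad \IP(W_S\ge R)\le F(S^*)+A^{-195}
\end{equation}
is consistent. Since $v(S^*)\ge R-1/4$ and $v_i\le1$, we have $|S|\ge R$. If
$|S|>R$, let $S'\subset S$ have $R+1$ elements. Sizes are nonnegative, so
$\IP(W_S\ge R)\ge\IP(\xi_{S'}\ge-1)$. Symmetry, Fourier inversion and Laplace's
method give, as $R\to\infty$,
\begin{align*}
 2\IP(W_S\ge R)-1&\ge\IP(\xi_{S'}\in\{0,1\})\\
 &\ge\frac1{2\pi}\int_{-\pi}^\pi\bigl(1-\tfrac32ry\bigr)^{R+1}(1+\cos t)\,dt
 \sim\frac2{\sqrt{6\pi rR}} .
\end{align*}
On the other hand $\sum_{i\in S^*}x_i\ge R/2$, so that
\[
 2F(S^*)-1=\IP(\xi_{S^*}=0)\le\frac1{2\pi}\int_{-\pi}^\pi e^{-rRy/2}\,dt
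 \sim\frac1{\sqrt{2\pi rR}} .
\]
As $2/\sqrt6>1/\sqrt2$, this contradicts \eqref{near} for large $N$. Hence
$|S|=R$. Now \eqref{near} gives $F(S)\le F(S^*)+A^{-195}$ and
$\kappa(S)\le\kappa(S^*)+RA^{-195}+2\eps$, and Lemma~\ref{gap} proves the claim.

Given an algorithm for weak $\eps$-solutions, run it once for every
$\alpha\in(0,1)$ that is a multiple of $\eps$, and accept the formula if some
output is consistent. By Lemma~\ref{graph}, an unsatisfiable formula is never
accepted. For a satisfiable formula, one run has
$F(S^*)\le\alpha<F(S^*)+\eps$, and in this run $\opt\ge v(S^*)$. Since
$\eps c<1$ and the sizes are integers, enlarging the capacity to $(1+\eps)c$ has
no effect. The output therefore satisfies \eqref{near}, and the formula is
accepted.

The number of runs, the length of each instance and the time to construct it are
all $2^{O(q)}=2^{o(N)}$. Also $\log^2(1/\eps)\le C_3N$ for an absolute constant
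$C_3$. An algorithm with running time \eqref{time} thus decides satisfiability in
time $2^{c_0C_3N+o(N)}$, which contradicts ETH when $c_0$ is small.

Finally, let $\alpha\in(0,1/2]$ be fixed. Add an item of profit $n$ whose size is
$2n$ with probability $\beta$ and $0$ otherwise, and take $c=2n+R-1$; again
$\eps c<1$. This item together with a set $S$ overflows with probability
$\beta\IP(W_S\ge R)$. We now let $\beta$ run through the multiples of $\eps$ in
$[0,1]$. For a satisfiable formula we have $F(S^*)>1/2$, so some run has
$\alpha-\eps\le\beta F(S^*)\le\alpha$, and then $\beta\ge\alpha/2$. Its output has
profit at least $(1-\eps)(n+v(S^*))>n$, and so contains the new item. The other
items of the output form a set $S$ with
\[
 v(S)\ge v(S^*)-(n+R)\eps,\qquad \IP(W_S\ge R)\le F(S^*)+4\eps/\alpha .
\]
This implies \eqref{near}, and we conclude as before.
\end{proof}

For the upper bound we prove slightly more than is needed. The division into
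large and small variance follows Daskalakis and Papadimitriou (2015) and De
(2018), and the use of compound Poisson laws follows Li and Yuan (2013). The
improved exponent comes from \eqref{cover}.

\begin{lemma}\label{list}
Fix $k$, let the sizes take values in $\{0,\dots,k\}$, and allow profits of either
sign. In time $L^{O(1)}(1/\eps)^{O(\log(1/\eps))}$ one can compute a family of
sets that contains, for every $S$, a set $S'$ with
\[
 |S'|=|S|,\qquad v(S')\ge v(S),\qquad \dk(W_S,W_{S'})\le\eps .
\]
\end{lemma}

\begin{proof}
Suppose each item has an integer vector of fixed dimension, with entries of size
$(n/\eps)^{O(1)}$. The usual dynamic program then finds, in time
$(L/\eps)^{O(1)}$, a most profitable set for each cardinality and each value of
the sum of the vectors. We use this twice. Let $V=(Ck/\eps)^2$, where $C$ is a
large absolute constant.

First run the program on the means and variances of the items, rounded down to
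multiples of $1/n$. For each $S$ it supplies an $S'$ of the same cardinality and
no smaller profit, whose mean and variance are within $1$ of those of $S$. If
$\Var W_S\ge V$, the Berry--Esseen theorem gives
$\dk(W_S,W_{S'})=O(k/\sqrt V)$, which is at most $\eps$ for large $C$.

It remains to treat sets with $\Var W_S<V$. Let $m_i$ be a mode of $X_i$ and
$\eta_i=\IP(X_i\ne m_i)$. For an independent copy $X_i'$ we have
$2\Var X_i\ge\IP(X_i\ne X_i')\ge\eta_i$, so $\sum_{i\in S}\eta_i\le2V$. Call an
item \emph{light} if $\eta_i\le\eps/(20V)$ and \emph{heavy} otherwise. We replace
the light and heavy parts of $S$ separately, each within total variation
$\eps/2$, and add all unions of a light and a heavy candidate to the family.

For the light items, run the program on $m_i$ and the $2k$ probabilities
$\IP(X_i-m_i=l)$, $0<|l|\le k$, rounded down to multiples of $\eps/(8kn)$. By Le
Cam (1960), a sum of variables $X_i-m_i$ is within total variation $\sum\eta_i^2$
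of the compound Poisson law in which jumps of size $l$ have intensity
$\sum_i\IP(X_i-m_i=l)$. For the light part of $S$ and its replacement, these
intensities differ by at most $\eps/4$ in total. Hence the two compound Poisson
laws are within $\eps/4$, and the replacement has $\sum\eta_i\le3V$. The total
error is at most $(2V+3V)\eps/(20V)+\eps/4=\eps/2$.

The heavy part of $S$ has at most $J=\lceil40V^2/\eps\rceil$ items. Put
$\gamma=\eps/(4J)$. For each $j\le J$ we keep a list of pairs $(\nu,U)$, where
$\nu$ is the law of the total size of some $j$ items and $U$ is a set of $j$
items. Initially list $0$ holds the unit mass at $0$ with the empty set, and the
other lists are empty. Process the heavy items one at a time. For item $i$, and
for every pair $(\nu,U)$ that was in list $j-1$ before this item, convolve $\nu$
with the law of $X_i$ to get $\nu'$. If list $j$ has a law within $\gamma$ of
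$\nu'$, keep that law, and replace its set by $U\cup\{i\}$ if this increases the
profit. Otherwise append $(\nu',U\cup\{i\})$ to list $j$.

By induction, every pair in list $j$ satisfies $\dtv(\nu,W_U)\le j\gamma$.
Likewise, for every set $H$ of $j$ processed items, some pair in list $j$
satisfies $\dtv(\nu,W_H)\le j\gamma$ and $v(U)\ge v(H)$. For this pair,
$\dtv(W_H,W_U)\le\eps/2$. The laws in one list are more than $\gamma$ apart, so
\eqref{cover} with radius $\gamma/2$ bounds the length of the list by
$(1/\eps)^{O(\log(1/\eps))}$. This gives the stated running time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Compute $\IP(W_{S'}>c)$ exactly for each set $S'$ in the family of
Lemma~\ref{list}. Return a most profitable one among those for which it is at
most $\alpha+\eps$. Applying the lemma to an optimal set shows that the profit is
at least $\opt$.
\end{proof}

\section{Application to Jury Selection}

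Choosing paid voters so that their majority is reliable is known in crowdsourcing
as the jury selection problem; see Cao, She, Tong and Chen (2012). We consider a
version in which all candidates are equally competent but may fail to respond.
Candidate $i$ charges a fee and responds with probability $a_i$. A response is
correct with probability $4/5$, and candidates act independently. A jury fails
unless its correct responses outnumber its wrong ones.

We seek the cheapest jury of prescribed size whose failure probability is at most
$\alpha$. When such a jury exists, an $\eps$-approximation is a jury of that size
with failure probability at most $\alpha+\eps$ and total fee at most $1+\eps$
times the optimum.

\begin{corollary}
An $\eps$-approximation can be found in time
$L^{O(1)}(1/\eps)^{O(\log(1/\eps))}$. Under ETH it cannot be found in time
\eqref{time}, for some absolute constant $c_0>0$.
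\end{corollary}

\begin{proof}
Let $\xi_i$ be $1$ for a wrong response, $-1$ for a correct one, and $0$ for
none. A jury $S$ fails exactly when $\xi_S\ge0$. The upper bound follows from
Lemma~\ref{list}, with sizes $1+\xi_i$ and the negatives of the fees as profits.

For the lower bound, use the construction of Section 3 with $\theta=2$,
$a_i=5p_i$, jury size $R$ and $\eps=A^{-200}$. As fees take rationals
$\tilde\kappa_i\in[0,1/4]$ within $\eps/R$ of $\kappa_i$. Try all multiples
$\alpha$ of $\eps$ in $(0,1)$. If the formula is satisfiable and
$F(S^*)\le\alpha<F(S^*)+\eps$, every $\eps$-approximation $S$ has
\[
 F(S)+\kappa(S)\le F(S^*)+\kappa(S^*)+(R+4)\eps .
\]
It is therefore consistent by Lemma~\ref{gap}, and the proof ends as that of
Theorem~\ref{lower}.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bhalgat, A., Goel, A. and Khanna, S. (2011). Improved approximation results
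for stochastic knapsack problems. \emph{Proc. SODA}.
\item Cao, C. C., She, J., Tong, Y. and Chen, L. (2012). Whom to ask? Jury
selection for decision making tasks on micro-blog services. \emph{Proc. VLDB
Endowment} 5.
\item Daskalakis, C. and Papadimitriou, C. (2015). Sparse covers for sums of
indicators. \emph{Probab. Theory Related Fields} 162.
\item De, A. (2018). Boolean function analysis meets stochastic optimization: an
approximation scheme for stochastic knapsack. \emph{Proc. SODA}.
\item Diakonikolas, I., Kane, D. M. and Stewart, A. (2016). Optimal learning via
the Fourier transform for sums of independent integer random variables.
\emph{Proc. COLT}.
\item Gandikota, V., Ghazi, B. and Grigorescu, E. (2018). NP-hardness of
Reed--Solomon decoding, and the Prouhet--Tarry--Escott problem. \emph{SIAM J.
Comput.} 47.
\item Goel, A. and Indyk, P. (1999). Stochastic load balancing and related
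problems. \emph{Proc. FOCS}.
\item Green, B. and Tao, T. (2010). Linear equations in primes. \emph{Ann. of
Math.} 171.
\item Impagliazzo, R. and Paturi, R. (2001). On the complexity of $k$-SAT.
\emph{J. Comput. System Sci.} 62.
\item Impagliazzo, R., Paturi, R. and Zane, F. (2001). Which problems have
strongly exponential complexity? \emph{J. Comput. System Sci.} 63.
\item Kleinberg, J., Rabani, Y. and Tardos, \'E. (2000). Allocating bandwidth for
bursty connections. \emph{SIAM J. Comput.} 30.
\item Le Cam, L. (1960). An approximation theorem for the Poisson binomial
distribution. \emph{Pacific J. Math.} 10.
\item Li, J. and Yuan, W. (2013). Stochastic combinatorial optimization via
Poisson approximation. \emph{Proc. STOC}.
\item Marx, D. (2010). Can you beat treewidth? \emph{Theory Comput.} 6.
\item Tovey, C. A. (1984). A simplified NP-complete satisfiability problem.
\emph{Discrete Appl. Math.} 8.
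\item Valiant, L. G. (1982). A scheme for fast parallel communication.
\emph{SIAM J. Comput.} 11.
\item Vinogradov, I. M. (1937). Representation of an odd number as a sum of three
primes. \emph{Dokl. Akad. Nauk SSSR} 15.
\end{list}

\end{document}
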